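# Freezing the coefficients atom by atom: a short proof of Krylov's mixed-norm theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of unique solvability in $L_q(L_p)$, $1<p,q<\infty$, for parabolic equations whose leading coefficients are measurable in time and VMO in space. We cut the right-hand side into atoms, solve for each atom with the coefficients frozen on its box, and add the results. The error is small, so a geometric series gives the solution. One argument covers the divergence and nondivergence forms, all exponents, and the lower-order terms.

## 1. Introduction

### The theorem

Consider
$$
Lu=u_t+a^{ij}D_{ij}u+b^iD_iu+cu,\qquad
\mathcal Lu=u_t+D_j(a^{ij}D_iu+\hat b^ju)+b^iD_iu+cu ,
$$
where $D$ denotes differentiation in $x\in\mathbb R^d$. The coefficients are real measurable functions on $\mathbb R^{d+1}$, bounded by $K$, and $a^{ij}\xi_i\xi_j\ge\kappa|\xi|^2$. We may assume $0<\kappa\le1\le K$. The matrix $a$ need not be symmetric. Put
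$$
\operatorname{osc}(a;I\times B)=\frac1{|I||B|^2}\int_I\int_B\int_B|a(t,x)-a(t,y)|\,dx\,dy\,dt .
$$
Let $a^\#_R$ be the supremum of this quantity over all cylinders $I\times B$ of radius $\rho\le R$. Here $B$ is a ball of radius $\rho$ and $I$ is an interval of length $\rho^2$. The class $VMO_x$ is defined by $a^\#_R\le\omega(R)\to0$ as $R\to0$.

Let $H^k_p=(1-\Delta)^{-k/2}L_p(\mathbb R^d)$. Recall that, with equivalent norms, $H^k_p=W^k_p$ for $k=0,1,2$, and $H^{-1}_p=\{g+\operatorname{div}f: f,g\in L_p\}$. For a bounded interval $J$ and $k\in\{1,2\}$ define the Banach spaces
$$
\mathcal F_k(J)=L_q(J;H_p^{k-2}),\qquad
\mathcal W_k(J)=\{u\in L_q(J;H^k_p):\ u_t\in\mathcal F_k(J),\ u(\sup J)=0\}.
$$
The norm in $\mathcal W_k$ is $\|u\|_{L_q(J;H^k_p)}+\|u_t\|_{\mathcal F_k}$. For $J=(0,T)$, extension by zero to $t>T$ identifies $\mathcal W_2$ and $\mathcal W_1=(1-\Delta)^{1/2}\mathcal W_2$ with the spaces $\mathring W^{1,2}_{q,p}((0,T))$ and $\mathring{\mathcal H}^1_{q,p}((0,T))$ of [K2].

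**Theorem.** *Let $1<p,q<\infty$. There is $\gamma=\gamma(d,p,q,\kappa,K)>0$ with the following property. If $a^\#_{R_0}\le\gamma$ for some $R_0>0$, then for every $T\in(0,\infty)$ the operators*
$$
L:\mathcal W_2((0,T))\to\mathcal F_2((0,T)),\qquad 
\mathcal L:\mathcal W_1((0,T))\to\mathcal F_1((0,T))
$$
*are bijective. The norms of their inverses are bounded in terms of $d,p,q,\kappa,K,R_0,T$.*

If $a\in VMO_x$, choose $R_0$ with $\omega(R_0)\le\gamma$. This gives both main results of Krylov [K2, Theorems 2.1 and 2.3]: existence, uniqueness and the estimates, with the same dependence of the constants. His restriction $q\ge p$ for $L$ is not needed.

### Earlier proofs

Equations with VMO coefficients were first treated with singular integrals and commutators [CFL, BC]. Mixed norms for time-independent VMO coefficients appear in [HHH]. Krylov introduced $VMO_x$ and proved the case $p=q$ in [K1] by estimating sharp functions of derivatives of solutions. The proof in [K2] builds on that result and adds reverse Hölder inequalities for solutions.

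Gallarati and Veraar [GV] obtained all $p,q$ for coefficients continuous in $x$, using Muckenhoupt weights. Dong and Kim [DK] obtained all $p,q$ under a small oscillation condition. The statement above is therefore known.

The simplest previous proof known to me is that of [DK]; see the expositions [D, §§2, 4] and [K3]. It has five parts:

1. Interior estimates and a splitting of the solution give a mean oscillation estimate when $a=a(t)$.
2. The sharp function theorem and duality give the $L_r$ theory for $a=a(t)$. Part 1 is then repeated with $r$ close to $1$.
3. The coefficients are frozen for solutions with small support, and a partition of unity removes this restriction.
4. The maximal and sharp function theorems with $A_p$ weights, and the self-improvement of such weights, give weighted estimates.
5. Rubio de Francia extrapolation gives the a priori estimate in mixed norms, from which existence is deduced.

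The two forms of the equation are treated separately.

### What is new

The new ingredient is the explicit approximate solution (9), built from an atomic decomposition of the data. The only solutions we estimate are Gaussian potentials of single atoms, and we add these estimates by the triangle inequality.

The proof needs no interior estimates, mean oscillation estimates for solutions, sharp functions, commutators, partitions of unity, $A_p$ weights or extrapolation. It assumes no $L_p$ theory, even for the heat equation. Its tools are Plancherel's theorem and the maximal function, and the mixed-norm maximal inequality is proved below. In the introduction of [DK] the authors say it is unclear to them whether such mixed-norm estimates can be proved without $A_p$ weights. For the equations considered here, they can. The results of [DK] on weights, systems and domains are not addressed here.

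The individual devices are classical:

- Correcting an approximate solution obtained by freezing goes back to Korn and E. E. Levi.
- Averaging $a$ in $x$ alone and gaining smallness from Hölder's inequality is from [K1]. Reaching all exponents for $a=a(t)$ from $L_2$ and duality is suggested in [K2, §5].
- Lemma 2 is an iterated Calderón–Zygmund decomposition, with local atoms as in [G].
- The summation (3) is the mechanism of the duality inequality for sharp functions [S, Ch. IV] and of sparse domination [L].

Sparse bounds have been applied to divergence form elliptic equations [SWW]. They have also been applied, through commutators, to equations whose coefficients have small oscillation in all variables [GT].

## 2. Boxes and atoms

Constants $N$ depend only on $d,\kappa,K$ and the exponents involved. Primes on exponents denote conjugates, and $\|\cdot\|_{q,p}$ is the norm of $L_q(\mathbb R;L_p(\mathbb R^d))$.

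For $z=(t,x)$ put $|z|_*=\max\{|2t|^{1/2},2|x^1|,\dots,2|x^d|\}$. A *box* of size $\rho$ is a ball of radius $\rho$ in the metric $|z-\zeta|_*$. It is a product $Q=I\times C$ of an interval of length $\rho^2$ and a cube of side $\rho$. The concentric box of size $\nu\rho$ is denoted $\nu Q$. Write $\langle f\rangle_Q$ for the average over $Q$, and set
$$
M_sf(z)=\sup_{Q\ni z}\langle|f|^s\rangle_Q^{1/s},\qquad M=M_1 .
$$
On functions of $t$ alone, $M$ is the one-dimensional Hardy–Littlewood maximal operator.

The following lemma is classical [FS, B]. We include its proof.

**Lemma 1.** *If $1\le s<p,q<\infty$, then $\|M_sf\|_{q,p}\le N\|f\|_{q,p}$.*

*Proof.* Replacing $f$ by $|f|^s$, we may take $s=1$. Let $w\ge0$. By Vitali's lemma, a compact set $E\subset\{Mf>\lambda\}$ is covered by boxes $3Q_i$, where the $Q_i$ are disjoint and $\langle|f|\rangle_{Q_i}>\lambda$. Hence
$$
\int_Ew\le3^{d+2}\sum_i|Q_i|\inf_{Q_i}Mw\le\frac{3^{d+2}}\lambda\int|f|\,Mw .
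$$
Apply this to $f1_{|f|>\lambda}$, whose maximal function exceeds $\lambda$ on $\{Mf>2\lambda\}$, and integrate against $\lambda^{p-1}d\lambda$. We get
$$
\int(Mf)^pw\le N\int|f|^p\,Mw. \tag{1}
$$
The case $w=1$ is the Hardy–Littlewood theorem. If $q\ge p$, take the supremum in (1) over $w=w(t)$ in the unit ball of $L_{(q/p)'}(\mathbb R)$. Since $M$ is bounded on that space, the lemma follows.

If $q<p$, put $\sigma=q/p$ and $\psi(t)=\|f(t,\cdot)\|_{L_p}$. Write $|f|=\varphi^\sigma\psi^{1-\sigma}$, with $\varphi=0$ where $\psi=0$. Then $\|\varphi\|_{L_q(\mathbb R^{d+1})}=\|\psi\|_{L_q(\mathbb R)}=\|f\|_{q,p}$. Hölder's inequality gives $Mf\le(M\varphi)^\sigma(M\psi)^{1-\sigma}$, and then
$$
\|Mf\|_{q,p}\le\|M\varphi\|_{L_q(\mathbb R^{d+1})}^\sigma\|M\psi\|_{L_q(\mathbb R)}^{1-\sigma}\le N\|f\|_{q,p}.\qquad\square
$$

The *dyadic boxes* of size $2^{-n}$, $n\ge0$, are the cells of the lattice $4^{-n}\mathbb Z\times2^{-n}\mathbb Z^d$. We ignore their boundaries. Each splits into $2^{d+2}$ dyadic boxes of half its size. A *step function* is a finite linear combination of indicators of dyadic boxes, with scalar or vector coefficients. Step functions are dense in $L_q(L_p)$.

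An *atom* on a dyadic box $Q$ is a step function $\alpha$ with $|\alpha|\le1_Q$, and with $\int\alpha=0$ unless $Q$ has size $1$.

**Lemma 2.** *Every step function $h$ is a finite sum $h=\sum_Q\lambda_Q\alpha_Q$, where $\alpha_Q$ is an atom on $Q$, $h\not\equiv0$ on $Q$, $\lambda_Q>0$, and*
$$
\sum_Q\lambda_Q1_Q\le N\,Mh. \tag{2}
$$

*Proof.* Select the dyadic boxes of size $1$ on which $h\not\equiv0$. Whenever $Q$ is selected, also select its *successors*: the maximal dyadic boxes $Q'\subset Q$ with $\langle|h|\rangle_{Q'}>2\langle|h|\rangle_Q$. The process is finite because $h$ is a step function.

Let $h^Q$ equal $\langle h\rangle_{Q'}$ on each successor $Q'$ of $Q$, equal $h$ on the rest of $Q$, and vanish outside $Q$. By maximality, the average of $|h|$ over the dyadic parent of a successor is at most $2\langle|h|\rangle_Q$. On the rest of $Q$ we have $|h|\le2\langle|h|\rangle_Q$. Hence $|h^Q|\le2^{d+3}\langle|h|\rangle_Q$.

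Put $\lambda_Q=2^{d+4}\langle|h|\rangle_Q$. Define $\lambda_Q\alpha_Q$ to be $h^Q$ if $Q$ has size $1$, and $h^Q-\langle h\rangle_Q1_Q$ otherwise. Then $\alpha_Q$ is an atom. In $\sum\lambda_Q\alpha_Q$ each term $\langle h\rangle_{Q'}1_{Q'}$ occurs once with each sign, and what remains is $h$.

The selected boxes containing a given point form a chain along which $\lambda_Q$ at least doubles at each step. Their sum is at most twice the last term, which proves (2). $\square$

Lemmas 1 and 2 together give, for $1\le s<\min(p',q')$,
$$
\sum_Q\lambda_Q|Q|\inf_QM_sg\le N\int Mh\;M_sg\le N\|h\|_{q,p}\|g\|_{q',p'}. \tag{3}
$$

## 3. The potential of one atom

Let $\mathbb A$ be the set of measurable matrix functions $A(t)$ with $|A^{ij}|\le K$ and $A^{ij}\xi_i\xi_j\ge\kappa|\xi|^2$. For $A\in\mathbb A$ put
$$
P_A=\partial_t+A^{ij}(t)D_{ij}-1 .
$$
For $z=(t,x)$ and $\zeta=(\tau,y)$ with $\tau>t$, let $V$ be the symmetric part of $\int_t^\tau A$, and set
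$$
\Gamma(z,\zeta)=e^{t-\tau}\det(4\pi V)^{-1/2}\exp\big(-\tfrac14V^{-1}(x-y)\cdot(x-y)\big).
$$
Put $\Gamma=0$ for $\tau\le t$. For a step function $f$ define, componentwise,
$$
G_Af(z)=-\int\Gamma(z,\zeta)f(\zeta)\,d\zeta,\qquad S_Af=(D^\mu G_Af)_{|\mu|\le2}.
$$
The Fourier transform of $G_Af$ in $x$ is
$$
\widehat{G_Af}(t,\xi)=-\int_t^\infty\exp\Big(-\int_t^\tau(1+A^{ij}\xi_i\xi_j)\Big)\hat f(\tau,\xi)\,d\tau. \tag{4}
$$
Thus $P_AG_Af=f$. If $f$ vanishes for $t>0$, so does $G_Af$.

**Lemma 3.** *Let $1<r\le2$ and $A\in\mathbb A$, and let $\alpha$ be an atom on $Q$. For every measurable $g\ge0$,*
$$
\int|S_A\alpha|\,g\le N|Q|\sum_{n\ge1}2^{-n}\langle g^r\rangle_{2^nQ}^{1/r}\le N|Q|\inf_QM_rg. \tag{5}
$$

*Proof.* The second inequality is immediate. We prove the first.

*Outside $2Q$.* The eigenvalues of $V$ lie between $\kappa(\tau-t)$ and $dK(\tau-t)$. Hence, for $|\mu|\le\ell\le4$,
$$
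|D^\mu\Gamma(z,\zeta)|\le Ne^{t-\tau}(\tau-t)^{-(d+|\mu|)/2}e^{-|x-y|^2/(N(\tau-t))}\le N|z-\zeta|_*^{-d-\ell}.
$$
The factor $e^{t-\tau}$ is what permits $\ell>|\mu|$. Away from $z$, the functions $D^\mu\Gamma(z,\cdot)$ are locally Lipschitz, and almost everywhere
$$
\nabla_y\Gamma=-D\Gamma,\qquad \partial_\tau\Gamma=(A^{ij}(\tau)D_{ij}-1)\Gamma .
$$

Let $Q$ have size $\rho$, let $|\mu|\le2$, and let $z\in2^nQ\setminus2^{n-1}Q$ with $n\ge2$. Then $|z-\zeta|_*\ge2^{n-2}\rho$ for $\zeta\in Q$. So any two values of $D^\mu\Gamma(z,\cdot)$ on $Q$ differ by at most
$$
N\rho(2^n\rho)^{-d-3}+N\rho^2(2^n\rho)^{-d-4}\le N2^{-n(d+3)}|Q|^{-1}.
$$
If $\rho<1$, we use this with $\int\alpha=0$. If $\rho=1$, the same bound holds for $|D^\mu\Gamma|$ itself, by taking $\ell=3$. In both cases $|S_A\alpha(z)|\le N2^{-n(d+3)}$. The set $2^nQ\setminus2^{n-1}Q$ therefore contributes at most $N2^{-n}|Q|\langle g\rangle_{2^nQ}$ to the integral in (5), as required.

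*On $2Q$.* By Hölder's inequality it suffices to show that, for step functions $f$,
$$
\|S_Af\|_{L_{r'}(\mathbb R^{d+1})}\le N\|f\|_{L_{r'}(\mathbb R^{d+1})}. \tag{6}
$$
By (4), $(1+|\xi|^2)|\widehat{G_Af}|$ is at most the time convolution of $|\hat f|$ with $(1+|\xi|^2)e^{-\kappa(1+|\xi|^2)|t|}$. This kernel has integral $2/\kappa$. Young's inequality and Plancherel's theorem give (6), and hence (5), for $r=2$.

Now let $1<r<2$. Decompose a step function $h$ by Lemma 2 and apply the case just proved to each atom. Summing by (3), with $s=2$ and $p=q=r$, gives $\|S_Ah\|_{L_r}\le N\|h\|_{L_r}$ for every $A\in\mathbb A$. By (4), reversing time turns the $L_2$ adjoint of $D^\mu G_A$ into $(-1)^{|\mu|}D^\mu G_{A(-\,\cdot)}$. Since $A(-\,\cdot)\in\mathbb A$, duality gives (6). $\square$

## 4. Proof of the theorem

Take $k=2$ for $L$ and $k=1$ for $\mathcal L$.

### Step 1. Rescaling and notation

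Let $\varepsilon\in(0,1]$, to be chosen below, be such that $T/\varepsilon^2$ is an integer. Put $J=(-T/\varepsilon^2,0)$. The substitution $u\mapsto e^tu(T+\varepsilon^2t,\varepsilon x)$ maps the spaces over $(0,T)$ isomorphically onto $\mathcal W=\mathcal W_k(J)$ and $\mathcal F=\mathcal F_k(J)$, with bounds depending only on $\varepsilon,T,d,p,q$.

It turns $\varepsilon^2L$ or $\varepsilon^2\mathcal L$ into $P=\tilde L-1$. Here $\tilde L$ has the same form as the original operator, with coefficients $a,\varepsilon b,\varepsilon\hat b,\varepsilon^2c$ evaluated at $(T+\varepsilon^2t,\varepsilon x)$. Renaming the coefficients, we have
$$
|b^i|,\ |\hat b^i|,\ |c|\le\varepsilon K,\qquad a^\#_{R_0/\varepsilon}\le\gamma. \tag{7}
$$
It suffices to invert $P:\mathcal W\to\mathcal F$. The constants $N$ below do not depend on $\varepsilon,\gamma,R_0$ or $T$.

To treat both forms together, define $\mathcal D$ and, for $A\in\mathbb A$, the error operator $E_A$ as follows.

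- If $k=2$, put $\mathcal Dh=h$ for scalar $h$, and
$$E_Au=(a-A)^{ij}D_{ij}u+b^iD_iu+cu.$$
- If $k=1$, put $\mathcal Dh=h^0+D_jh^j$ for $h=(h^0,\dots,h^d)$, and
$$(E_Au)^0=b^iD_iu+cu,\qquad (E_Au)^j=(a-A)^{ij}D_iu+\hat b^ju.$$

In both cases we give $\mathcal F$ the equivalent norm $\|F\|=\inf\{\|h\|_{L_q(J;L_p)}:\mathcal Dh=F\}$. With $|u|_k=\sum_{|\mu|\le k}|D^\mu u|$, we have
$$
Pu=P_Au+\mathcal DE_Au,\qquad |E_Au|\le N(|a-A|+\varepsilon)\,|u|_k. \tag{8}
$$

### Step 2. The approximate solution

Let $h$ be a step function vanishing outside the strip $J\times\mathbb R^d$. Write $h=\sum\lambda_Q\alpha_Q$ as in Lemma 2. The strip is a union of dyadic boxes of size $1$, so every $Q$ lies in it. For $Q=I\times C$ define
$$
A_Q(t)=\frac1{|C|}\int_Ca(t,y)\,dy\quad(t\in\mathbb R),\qquad
u_Q=\mathcal DG_{A_Q}\alpha_Q,\qquad u=\sum_Q\lambda_Qu_Q. \tag{9}
$$
Then $A_Q\in\mathbb A$, $u=0$ for $t>0$, and $|u_Q|_k\le N|S_{A_Q}\alpha_Q|$. Since $P_{A_Q}u_Q=\mathcal D\alpha_Q$, (8) gives
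$$
Pu=\mathcal D(h+e)\ \text{ in }\mathbb R^{d+1},\qquad e=\sum_Q\lambda_QE_{A_Q}u_Q. \tag{10}
$$

Fix $1<r<s<\min(2,p',q')$ and put $\theta=1/r-1/s\in(0,1)$. For $g\ge0$, Lemma 3 gives
$$
\int|u_Q|_k\,g\le N|Q|\inf_QM_sg. \tag{11}
$$
Summing by (3) and taking the supremum over $\|g\|_{q',p'}\le1$, we obtain
$$
\big\|\,|u|_k\big\|_{q,p}\le N\|h\|_{q,p}. \tag{12}
$$

### Step 3. The error is small

Let $m\ge1$ be an integer, and suppose that $\sqrt d\,2^m\le R_0/\varepsilon$. Recall that $Q$ has size at most $1$. For $n\le m$, the box $2^nQ$ therefore lies in a cylinder of comparable size and of radius at most $R_0/\varepsilon$. By (7),
$$
\langle|a-A_Q|\rangle_{2^nQ}\le2^{nd}\operatorname{osc}(a;2^nQ)\le N2^{md}\gamma .
$$
For $n>m$ we use only $|a-A_Q|\le N$. By Hölder's inequality and the boundedness of $a$, for every $n$,
$$
\langle|a-A_Q|^rg^r\rangle_{2^nQ}^{1/r}
\le\langle|a-A_Q|^{1/\theta}\rangle_{2^nQ}^{\theta}\langle g^s\rangle_{2^nQ}^{1/s}
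\le N\langle|a-A_Q|\rangle_{2^nQ}^{\theta}\,\inf_QM_sg .
$$
Apply Lemma 3 with $|a-A_Q|\,g$ in place of $g$. Together with (8) and (11), this gives
$$
\int|E_{A_Q}u_Q|\,g\le N\delta\,|Q|\inf_QM_sg,\qquad \delta=2^{-m}+(2^{md}\gamma)^\theta+\varepsilon .
$$
Summing by (3) as before, we get $\|e\|_{q,p}\le N_1\delta\|h\|_{q,p}$ with $N_1=N_1(d,p,q,\kappa,K)$.

Choose first $m$, then $\gamma$, and then $\varepsilon$, so that $N_1\delta\le1/8$, $\sqrt d\,2^m\varepsilon\le R_0$, and $T/\varepsilon^2$ is an integer. Only $\varepsilon$ depends on $R_0$ and $T$.

By (10) and (12), the norm of $u_t$ in $L_q(\mathbb R;H^{k-2}_p)$ is at most $N\|h\|_{q,p}$. Since $u=0$ for $t>0$, its restriction to the strip belongs to $\mathcal W$. We have proved
$$
\|u\|_{\mathcal W}\le N_2\|h\|_{q,p},\qquad \|Pu-\mathcal Dh\|\le\tfrac18\|h\|_{q,p}. \tag{13}
$$

### Step 4. Existence

Given $F\in\mathcal F$, density provides a step function $h$, vanishing outside the strip, with $\|h\|_{q,p}\le2\|F\|$ and $\|F-\mathcal Dh\|\le\frac14\|F\|$. By (13) there is $u_0\in\mathcal W$ with
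$$
\|u_0\|_{\mathcal W}\le2N_2\|F\|,\qquad \|F-Pu_0\|\le\tfrac12\|F\| .
$$
Repeat with $F-Pu_0$ in place of $F$ to obtain $u_1$, and so on. The series $u=\sum u_n$ converges in $\mathcal W$, and
$$
Pu=F,\qquad \|u\|_{\mathcal W}\le4N_2\|F\|. \tag{14}
$$

### Step 5. Uniqueness

For $\eta\in[0,1]$ put $P^\eta=(1-\eta)(\partial_t+\Delta-1)+\eta P$. Its coefficients satisfy (7) and have the same bounds $\kappa,K$. Thus every $P^\eta:\mathcal W\to\mathcal F$ is surjective, with the bound in (14).

The heat operator $P^0$ is injective. Indeed, let $P^0u=0$, let $t\in J$, and let $\phi$ be a Schwartz function. Then $\tau\mapsto\big(u(\tau),e^{(\tau-t)(\Delta-1)}\phi\big)$ is absolutely continuous on $[t,0]$, has zero derivative, and vanishes at $\tau=0$. Hence $u(t)=0$.

If $P^\eta$ is bijective, its inverse has norm at most $4N_2$ by (14). Since $\|P^{\eta}-P^{\tilde\eta}\|\le N_3|\eta-\tilde\eta|$, the operator $P^{\tilde\eta}$ is then bijective whenever $|\eta-\tilde\eta|<1/(4N_2N_3)$. Starting from $\eta=0$, finitely many such steps show that $P=P^1$ is bijective, with $\|P^{-1}\|\le4N_2$. Undoing the substitution of Step 1 proves the theorem. $\blacksquare$
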